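\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}
\title{An elementary proof of Eremenko's version\\ of Fabry's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eremenko showed that when the non-zero coefficients of a real power
series satisfy $|a_m|^{1/m}\to 1$, the minimum density of their sign
changes can replace the maximum density in Fabry's theorem, and that
this is sharp. We derive both assertions using only Cauchy's theorem,
Cauchy's inequalities and one application of Jensen's formula.
\end{abstract}

Write $n(x,\Lambda)$ for the number of elements of a set $\Lambda$ of
positive integers that do not exceed $x$. If $n(x,\Lambda)/x\to d$ as
$x\to\infty$, then $\Lambda$ is called {\em measurable}, of
{\em density} $d$. With a real power series
\begin{equation}\label{ps}
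f(z)=\sum_{m=0}^\infty a_mz^m
\end{equation}
we associate the set $P=\{m:a_m\neq0\}$ and the set $S\subset P$ of
{\em sign changes}: $m\in S$ if $m$ has a predecessor $k$ in $P$ and
$a_ka_m<0$. Throughout, $0\leq\Delta\leq1$ and
$$I_\Delta=\{e^{i\theta}:|\theta|\leq\pi\Delta\}.$$

\noindent
{\bf Theorem A.} (Fabry, P\'olya; see \cite{Fabry,P,Bieber})
{\em A real series $(\ref{ps})$ with radius of convergence $1$, whose
sign changes lie in a measurable set of density $\Delta$, is singular
at some point of $I_\Delta$.}
\vspace{.1in}

In response to a question of Sokal, Eremenko \cite{E} studied the
series for which $P$ is infinite and
\begin{equation}\label{reg}
|a_m|^{1/m}\to1\quad\mbox{as}\quad m\to\infty,\ m\in P.
\end{equation}
For these, measurable subsets take the place of measurable
supersets.\footnote{The arXiv text of \cite{E} omits the factor $\pi$
in the definition of $I_\Delta$. This misprint is corrected in its
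author's 2008 version.}
\vspace{.1in}

\noindent
{\bf Theorem 1.} (Eremenko) {\em For each set $\Lambda$ of positive
integers, conditions a) and b) are equivalent.
\vspace{.07in}

\noindent
a) If a real series $(\ref{ps})$ satisfies $(\ref{reg})$ and
$S\subset\Lambda$, then it is singular at some point of $I_\Delta$.
\vspace{.07in}

\noindent
b) No measurable subset of $\Lambda$ has density greater than $\Delta$.}
\vspace{.1in}

In P\'olya's terminology \cite{P}, b) says that the minimum density of
$\Lambda$ is at most $\Delta$. The gap version stated in \cite{E} will
come out of the same proof.
\vspace{.1in}

\noindent
{\bf Corollary 1.} {\em Condition b) holds if and only if each series
$\sum_{m\in\Lambda}a_mz^m$ with complex coefficients satisfying
$(\ref{reg})$ has a singular point on each closed arc of the unit
circle of length $2\pi\Delta$.}
\vspace{.1in}

The only earlier proof of Theorem~1 known to us is the one in \cite{E}.
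It interpolates the coefficients by an entire function $F$ and passes
to subharmonic limits of $m^{-1}\log|F(mz)|$. It then needs a gap
theorem of P\'olya to deal with vanishing coefficients, Grishin's lemma
to compare Riesz measures, and the equivalence of two definitions of
the minimum density.

We keep the function $F$ and dispense with the limits and with these
three results. Starting at a non-zero coefficient, we move to the right
and stop as soon as the proportion of sign changes exceeds a fixed
$d>\Delta$. If $f$ is regular on $I_\Delta$, Jensen's formula shows
that we stop soon. {\em The stopping place is a sign change, so the
coefficient there is again non-zero}, and the step can be repeated.
Thus vanishing coefficients need no separate theorem, and the blocks
so obtained yield a subset of $S$ of density $d$ directly.

This iteration is our contribution. The three lemmas below are
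essentially known, and we prove them in full. Lemma~1 is the easy half
of a theorem of V.~Bernstein \cite{Bern} (see \cite{Beau} for its
history), with the contour used in \cite{ED}. Lemma~2 is the parity
argument of \cite{ED,E}. Lemma~3 amounts to a special case of the
one-sided Fabry theorem of Arakelyan and Martirosyan \cite{AM}, as
stated in \cite[Theorem~B]{ED}; one-sided conditions go back to P\'olya
\cite{P2}. We obtain it from Jensen's formula in an off-center disc,
which does the job of the classical formula of Carleman. Concatenation
of stopping intervals is a device familiar from proofs of the ergodic
theorem, for example \cite{KW}. For the converse we use the example
from \cite{E}, and verify its properties by classical elementary
arguments instead of quoting the asymptotics of canonical products and
a continuation criterion.
\vspace{.1in}

{\em Proof of Theorem 1.} b) $\longrightarrow$ a). Let a real series
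$f$ satisfy (\ref{reg}) and be regular on $I_\Delta$. Its radius of
convergence is $1$, so $\Delta<1$. The regular points form an open set,
so we can fix
$$0<\beta<\alpha<1-\Delta$$
such that $f$ is regular on $I_{1-\beta}$. It suffices to find a
measurable subset of $S$ of density $d=1-\alpha>\Delta$.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em There are $\eta>0$ and an entire function $F$, real
on the real line, such that $F(m)=(-1)^ma_m$ for all integers $m\geq0$,
and for every $\epsilon>0$
\begin{equation}\label{growth}
|F(x+iy)|\leq C_\epsilon e^{\epsilon x+\pi\beta|y|}
\quad\mbox{in the angle}\quad\pi|y|\leq\eta x.
\end{equation}}

{\em Proof.} The function $g(\zeta)=f(-e^{-\zeta})$ is holomorphic for
$\Rea\zeta>0$. If $\eta>0$ is small, it is also holomorphic near the
two half-strips $\Rea\zeta\geq-\eta$, $\pi\beta\leq|\Ima\zeta|\leq\pi$.
Put
$$F(z)=\frac{1}{2\pi i}\int g(\zeta)e^{z\zeta}\,d\zeta,$$
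along the polygonal path with successive vertices $-\eta-\pi i$,
$1-\pi i$, $1+\pi i$, $-\eta+\pi i$. This function is entire, and by
symmetry it is real for real $z$. For $z=m$ the horizontal sides cancel
by periodicity, and termwise integration over the vertical side gives
$(-1)^ma_m$.

By Cauchy's theorem we may use instead the path with vertices
$$-\eta-\pi i,\quad-\eta-\pi\beta i,\quad\epsilon-\pi\beta i,\quad
\epsilon+\pi\beta i,\quad-\eta+\pi\beta i,\quad-\eta+\pi i.$$
For $z=x+iy$ in the angle, $\Rea(z\zeta)\leq-\eta x+\pi|y|\leq0$ on the
first and last segments, and $\Rea(z\zeta)\leq\epsilon x+\pi\beta|y|$
on the other three. This gives (\ref{growth}).
\hfill$\Box$
\vspace{.1in}

Let $s(m,l)$ be the number of points of $S$ in $(m,l]$. Zeros will be
counted with multiplicity.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em If $m\in P$ and $l\geq m$ is an integer, then $F$
has at least $l-m-s(m,l)$ zeros in $(m,l]$.}
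\vspace{.1in}

{\em Proof.} Cut $(m,l]$ at the points of $P$. In each piece $(j,k]$
the $k-j-1$ interior integers are zeros of $F$, and we must find one
more zero when $k\notin S$. If $a_k=0$, take $k$ itself. Otherwise
$a_ja_k>0$, so $F(j)F(k)$ has the sign of $(-1)^{k-j}$. The number of
zeros in $(j,k)$ is then congruent to $k-j$ modulo $2$, and cannot be
$k-j-1$.
\hfill$\Box$
\vspace{.1in}

For $m\in P$, let $m^*$ be the least integer $l>m$ such that
$$s(m,l)>d(l-m),$$
with $m^*=\infty$ if there is none. If $m^*$ is finite, minimality
forces $s(m,m^*)>s(m,m^*-1)$, so
\begin{equation}\label{stop}
m^*\in S\subset P.
\end{equation}

\noindent
{\bf Lemma 3.} {\em $m^*/m\to1$ as $m\to\infty$, $m\in P$.}
\vspace{.1in}

{\em Proof.} Otherwise there is $\delta>0$ such that $m^*>(1+\delta)m$
for infinitely many $m\in P$, and we consider only these $m$. We may
take $\delta$ so small that the discs $|z-m|\leq\delta m$ lie in the
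angle of (\ref{growth}). For $0\leq t\leq\delta m$ we have
$s(m,m+[t])\leq d[t]$, so by Lemma~2 the function $F$ has at least
$\alpha[t]\geq\alpha t-1$ zeros in $(m,m+t]$.

Since $\alpha>\beta$, we can fix $\rho\in(1/2,1)$ so close to $1$ that
$$c=\alpha\log\frac{1}{2(1-\rho)}-\beta\log\frac{2}{1-\rho}>0.$$
Put $h=(1-\rho)\delta m$ and
$$H(w)=F\left(m+\frac{hw}{1-w}\right),\quad|w|\leq\rho.$$
Here $|hw/(1-w)|\leq\delta m$, and $|H(0)|=|a_m|\neq0$. For
$r\leq\rho$, the number $\nu(r)$ of zeros of $H$ in $|w|\leq r$ is at
least $\alpha hr/(1-r)-1$. Hence
$$\int_0^\rho\frac{\nu(r)}{r}\,dr\geq
\int_{1/2}^\rho\left(\frac{\alpha h}{1-r}-\frac1r\right)dr
\geq\alpha h\log\frac{1}{2(1-\rho)}-1.$$
On the other hand, $\Ima(w/(1-w))=\Ima w/|1-w|^2$, so (\ref{growth})
gives
\begin{eqnarray*}
\frac{1}{2\pi}\int_{-\pi}^{\pi}\log|H(\rho e^{i\theta})|\,d\theta
&\leq&\beta h\int_0^\pi
\frac{\rho\sin\theta\,d\theta}{1-2\rho\cos\theta+\rho^2}+o(m)\\
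&=&\beta h\log\frac{1+\rho}{1-\rho}+o(m).
\end{eqnarray*}
By Jensen's formula, $\log|H(0)|$ equals this mean value minus
$\int_0^\rho\nu(r)\,dr/r$. Therefore
$$\log|a_m|\leq-ch+o(m)=-c(1-\rho)\delta m+o(m),$$
contrary to (\ref{reg}).
\hfill$\Box$
\vspace{.1in}

Take a large $m_0\in P$ and put $m_{k+1}=m_k^*$. By (\ref{stop}) and
Lemma~3, this defines an infinite increasing sequence in $P$ with
$m_{k+1}/m_k\to1$. The block $(m_k,m_{k+1}]$ contains more than
$d(m_{k+1}-m_k)$ points of $S$, hence at least $[dm_{k+1}]-[dm_k]$ of
them. Choose exactly this many from each block, and let
$\Lambda'\subset S$ be the set of chosen points. Then
$$n(m_k,\Lambda')=[dm_k]-[dm_0].$$
Since $n(x,\Lambda')$ is monotone and $m_{k+1}/m_k\to1$, the set
$\Lambda'$ has density $d$. This proves b) $\longrightarrow$ a).
\vspace{.1in}

a) $\longrightarrow$ b). Let $\Lambda'\subset\Lambda$ have density
$d>\Delta$. The positive integers outside $\Lambda'$ form a set
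$T=\{t_1<t_2<\ldots\}$, possibly finite or empty, of density
$\alpha=1-d$. Define $f$ by (\ref{ps}) with
$$a_m=(-1)^mG(m),\qquad
G(z)=\prod_{t\in T}\left(1-\frac{z^2}{t^2}\right)
=\sum_{k=0}^\infty c_kz^{2k}.$$
Then $P=\Lambda'\cup\{0\}$, so $S\subset\Lambda$. To refute a) we check
that $f$ satisfies (\ref{reg}) and is regular on $I_\Delta$.

For $m\in\Lambda'$ we have the Riemann sum
\begin{equation}\label{riem}
\frac1m\log|a_m|=\frac1m\sum_{t\in T}\phi(t/m),\qquad
\phi(u)=\log|1-u^{-2}|,
\end{equation}
in which $t\neq m$. The function $\phi$ is integrable on $(0,\infty)$
with integral zero, because its continuous primitive
$(u+1)\log(u+1)+(u-1)\log|u-1|-2u\log u$ vanishes at $0$ and at
$\infty$. For $0<\epsilon<1/4$ let
$K_\epsilon=[\epsilon,1-\epsilon]\cup[1+\epsilon,1/\epsilon]$. As $T$
has density $\alpha$, the terms of (\ref{riem}) with
$t/m\in K_\epsilon$ contribute $\alpha\int_{K_\epsilon}\phi+o(1)$.
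Near $0$, near $\infty$, and on each side of $1$, the function $|\phi|$
is monotone. So for each remaining $t$, the number $|\phi(t/m)|/m$ is
at most the integral of $|\phi|$ over the interval of length $1/m$
adjacent to $t/m$ on the side where $|\phi|$ is larger. These intervals
are disjoint and lie in $(0,\infty)\setminus K_{2\epsilon}$. Letting
$m\to\infty$ and then $\epsilon\to0$, we see that (\ref{riem}) tends to
zero, which is (\ref{reg}).

Next fix $\beta$ with $\alpha<\beta<1-\Delta$. We have
$1/t_j\leq\beta/j$ with finitely many exceptions. Comparing Taylor
coefficients, factor by factor, with those of
$\prod_{j\geq1}(1+\beta^2z^2/j^2)=\sinh(\pi\beta z)/(\pi\beta z)$, we
get
\begin{equation}\label{ck}
|c_k|\leq C(\pi\beta)^{2k}/(2k)!.
\end{equation}
Let $q(\zeta)=1/(1+e^\zeta)$. For $\Rea\zeta<-\pi\beta$,
$$f(e^\zeta)=\sum_{m=0}^\infty\sum_{k=0}^\infty
(-1)^mc_km^{2k}e^{m\zeta}=\sum_{k=0}^\infty c_kq^{(2k)}(\zeta),$$
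the double series being absolutely convergent by (\ref{ck}). Each point
of the strip $|\Ima\zeta|<\pi(1-\beta)$ is at distance greater than
$\pi\beta$ from the poles of $q$. By (\ref{ck}) and Cauchy's
inequalities, the last series converges locally uniformly in this
strip. It continues $f$ to the angle $|\arg z|<\pi(1-\beta)$, which
contains $I_\Delta$.
\hfill$\Box$
\vspace{.1in}

{\em Proof of Corollary 1.} If b) fails, the series $f-1$ just
constructed is a counterexample. If b) holds, rotate the given arc to
$I_\Delta$ and repeat the proof of b) $\longrightarrow$ a) with $P$ in
place of $S$. Reality of the coefficients, and of $F$, was needed only
for Lemma~2. That lemma is now immediate, since $F$ vanishes at the
positive integers outside $P$.
\hfill$\Box$
\vspace{.1in}

The proof gives slightly more than Theorem~1. If $S$ is infinite, we
can take $m_0\in S$, and then Lemma~3 is needed only for $m\in S$. So
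for real series with radius of convergence $1$ and infinitely many sign
changes, b) $\longrightarrow$ a) remains true when $|a_m|^{1/m}\to1$ is
assumed only along the sign changes.

\end{document}
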